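\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ex}{ex}

\title[Sum-product growth with the optimal exponent]{Sum-product growth with the optimal exponent in finite fields of fixed characteristic}
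\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ generate a finite field $\FF_q$ of fixed characteristic, and let $\lambda=\log q/\log|A|$. We show that every element of $\FF_q$ is the value of a formula with $\lambda^{1+o(1)}$ inputs from $A\cup\{0,1\}$, using addition, subtraction and multiplication. More generally, formulas with $k$ inputs take at least $\min\{|A|^{k^{1-o(1)}},q\}$ values. The exponent $1$ is best possible. The proof combines the polynomial Freiman--Ruzsa theorem with a study of the poles of a linear system. We also obtain a bound $\lambda^{2+o(1)}$ in Waring's problem over these fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a finite field with $q=p^n$ elements. A subset $A\subset F$ is said to \emph{generate} $F$ if it lies in no proper subfield. The \emph{cost} of $x\in F$ is then the least number of inputs in a formula with value $x$. Here a formula is a binary tree whose leaves (the inputs) are labelled by elements of $A\cup\{0,1\}$ and whose other vertices are labelled by $+$, $-$ or $\times$. We write $R_k(A)$ for the set of elements of cost at most $k$. These sets are to a ring what the balls of a word metric are to a group. Counting formulas shows that for $|A|\ge 2$
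\begin{equation}\label{trivial}
|R_k(A)|\le \big(12(|A|+2)\big)^k\le |A|^{6k}.
\end{equation}
So $R_k(A)=F$ forces $k\ge\lambda/6$, where
$$\lambda:=\frac{\log q}{\log |A|}.$$

In the other direction, one form of the \emph{sum-product phenomenon} of Bourgain, Katz and Tao \cite{BKT} is that $R_k(A)=F$ for some $k$ depending only on $\lambda$. The usual proof iterates an inequality saying that a fixed expression raises the size of a set to a power larger than $1$. This gives $k\le O(\lambda^C)$, as in the work of Barak, Impagliazzo and Wigderson \cite{BIW} over prime fields. The argument of Glibichuk and Konyagin \cite{GK} gives $C=3$ in every finite field, as we recall in Section \ref{squaring}. See \cite{Gl,GR,LRN} for sum-product inequalities in general finite fields, and \cite{Le,MX} for the recent proofs of the Szemer\'edi--Trotter theorem over prime fields.

Each such iteration loses a constant factor, and $C$ stays bounded away from $1$. In this paper we determine the true exponent when the characteristic is fixed: it is the one suggested by \eqref{trivial}.

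\subsection{Growth with the optimal exponent}
Our error terms involve the function
$$L(T):=\exp\sqrt{\log(T+16)\cdot\log\log(T+16)},\qquad T\ge 1.$$
It is increasing, it exceeds $2$, and $L(T)=T^{o(1)}$ as $T\to\infty$.

\begin{thm}[optimal sum-product exponent]\label{main}
For every prime $p$ there is $C_p>0$ with the following property. Let $F$ be a field with $q=p^n$ elements and let $A$ generate $F$, with $|A|\ge2$. Then for every real $T\ge1$,
$$|R_k(A)|\ge\min\{|A|^T,q\}\qquad\text{whenever } k\ge T\,L(T)^{C_p}.$$
\end{thm}

The constant depends neither on $n$ nor on $A$. Nothing is assumed about the intersections of $A$ with subfields; for instance, all of $A$ but one element may lie in a proper subfield. Taking $T=\lambda$ we get:

\begin{cor}[diameter of a finite field]\label{diam}
In the same setting, the least $k$ with $R_k(A)=F$ satisfies
$$\lambda/6\le k\le \lceil\lambda L(\lambda)^{C_p}\rceil .$$
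\end{cor}

Thus if $|A|\ge q^\delta$, then $O_{p,\eps}(\delta^{-1-\eps})$ operations suffice to reach any element of $F$. To our knowledge this is new for every $p$.

\subsection{Invariant sets and Waring's problem}
If $A$ has enough symmetry, addition alone produces the same rate of growth. Write $kA$ for the set of sums of \emph{at most} $k$ elements of $A$, repetitions allowed.

\begin{thm}[growth of invariant sets]\label{orbits}
For every prime $p$ there is $C_p>0$ with the following property. Let $G\le\GL_n(\FF_p)$ act irreducibly on $\FF_p^n$, and let $A\subset\FF_p^n$ be $G$-invariant with $|A|\ge2$. Then for every $T\ge 1$,
$$|kA|\ge\min\{|A|^T,p^{2n/3}\}\qquad\text{whenever }k\ge T\,L(T)^{C_p}.$$
\end{thm}

Waring's problem in $F$ asks for the least $k$ with $k\Gamma=F$, where $\Gamma\le F^\times$ is the group of non-zero $r$-th powers. The published bounds in terms of $\lambda=\log q/\log|\Gamma|$ alone that we know of are at least exponential in $\lambda$; see \cite{GK,Gl,CC}.

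\begin{cor}[Waring's problem]\label{waring}
Let $F$ have $q=p^n$ elements and let $\Gamma\le F^\times$ be a non-trivial subgroup that generates $F$. Then every element of $F$ is a sum of at most $\lambda^2L(\lambda)^{O_p(1)}$ elements of $\Gamma$, where $\lambda=\log q/\log|\Gamma|$.
\end{cor}

\subsection{Some further remarks}

\subsubsection{What is not proved}
Our constants depend on $p$, so the results say nothing about large prime fields. We do not know whether the factor $L(T)^{C_p}$ in Theorem \ref{main} can be replaced by a constant, nor whether the exponent $2$ in Corollary \ref{waring} can be lowered to $1$.

\subsubsection{The analogous problem for groups}
Helfgott's product theorem \cite{He} yields a bound $O(\lambda^C)$ for the diameter of $\SL_2(\FF_p)$ with respect to a generating set $A$, with $\lambda$ defined in the same way. For generating sets of bounded size, the exponent $1$ is predicted by the uniform expansion conjecture, which is known outside a sparse set of primes; see \cite{BB}. Corollary \ref{diam} answers the corresponding question about the exponent for fields. It does not imply the statement for groups.

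\subsubsection{Sources of the method}
Using the polynomial Freiman--Ruzsa theorem to prove many-fold sum-product estimates goes back, conditionally, to Chang \cite{Ch}. Section \ref{sums} adapts the fibring and endgame arguments of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} to sums that are only slightly smaller than the maximum. We recall an inverse theorem of A.~Cohen for sets of such moderate doubling in $\FF_2^n$. We do not use it, but Proposition \ref{dichotomy} is a statement of the same kind. The degeneration in Section \ref{poles} is related to the description of Bergman fans by flags of flats \cite{AK} and to Draisma's tropical bounds for secant dimensions \cite{Dr}. Passing from dimension to point counts over a larger field is familiar from comparisons of the geometric and analytic rank of tensors \cite{CM}.

\subsection{An overview of the proof of Theorem \ref{main}}
Over $\RR$ the problem is easy, because there is an absolute value. If $\xi$ is a few times the ratio between the diameter of $A$ and its smallest gap, then the sums $\sum_i a_i\xi^i$ with $a_i\in A$ are distinct. A finite field has no non-trivial absolute value, and the proof consists in finding a substitute.

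We begin by adding $A$ to itself. Either the sums grow at nearly the maximal rate, and we are done, or at some stage they fall short by a small power. In the second case we find, at small extra cost, a dense subset of an $\FF_p$-subspace $V\le F$. Let $m=\dim V$.

Unlike a set, a subspace can be extended to the algebraic closure $\Omega$ of $\FF_p$. There $F\otimes\Omega$ is the algebra of functions on the $n$ embeddings of $F$, and these embeddings serve as places at which a function can have a pole. For a slight enlargement $U$ of $V\otimes\Omega$ we consider the sums
$$\frac{u_1}{f_1}+\cdots+\frac{u_K}{f_K},\qquad u_i,f_i\in U.$$
As $f_i$ acquires zeros, the space $f_i^{-1}U$ degenerates to one that contains functions supported on these zeros. Choosing the zeros in different places shows that each fraction contributes about $m$ new dimensions.

Finally we return to $F$. B\'ezout's inequality turns the dimension bound into a point count over an extension of $\FF_p$ of degree $O(\log K)$. Arithmetic in that extension can be carried out in coordinates at a cost of $K^{o(1)}$ per fraction. This is the reason for using sums of fractions: in a long product the overhead would compound.

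\subsection{Organisation of the paper}
Section \ref{sums} proves the dichotomy between fast additive growth and the presence of a subspace. Section \ref{squaring} recalls the cubic bound, which we use to absorb constant factors in exponents. Section \ref{poles} contains the geometric estimate, and Section \ref{counting} converts it into a lower bound for $|R_k(A)|$. Theorem \ref{main} is proved in Section \ref{pfmain}, and Theorem \ref{orbits} and Corollary \ref{waring} in Section \ref{pforbits}.

\medskip
\noindent\emph{Conventions.} We write $f\ll g$ or $f=O(g)$ for $f\le Cg$, and list as subscripts the parameters on which $C$ may depend. Logarithms are natural unless a base is shown, $[K]=\{1,\ldots,K\}$, and tensor products are over $\FF_p$.

\section{Iterated sums and subspaces}\label{sums}

In this section $E$ is a finite vector space over $\FF_p$. Our aim is the following.

\begin{prop}[sums or subspace]\label{dichotomy}
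Given $\theta\in(0,1)$ there is $C=C(p,\theta)$ with the following property. For every $A\subset E$ with $|A|\ge2$ and every $T\ge1$, there is a positive integer $k\le TL(T)^C$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $|kA|\ge|A|^T$;
\item there are a subspace $V\le E$ and a set $B\subset V\cap kA$ with
$$|B|\ge|V|^{1-\theta}\qquad\text{and}\qquad\log|V|\ge k\,L(T)^{-C}\log|A|.$$
\end{enumerate}
\end{prop}

\subsection{Entropy}
Random variables take finitely many values. We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information. The Ruzsa distance between $E$-valued random variables is
$$d[X;Y]=\Ent(X'-Y')-\tfrac12\Ent(X)-\tfrac12\Ent(Y)\ge0,$$
where $X',Y'$ are independent copies of $X,Y$. We quote two results.

The first is the entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT1}. For $E$-valued $Z_1,Z_2$, not necessarily independent, and $Z_3=Z_1+Z_2$,
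\begin{equation}\label{bsg}
\sum_z\mathbb{P}(Z_3=z)\,d[(Z_1|Z_3=z);(Z_2|Z_3=z)]\le3\Inf(Z_1:Z_2)+2\Ent(Z_3)-\Ent(Z_1)-\Ent(Z_2).
\end{equation}
The second is the polynomial Freiman--Ruzsa theorem in its entropy form \cite[Theorem 1.3]{GGMT2}. There is an absolute constant $C_0\ge1$ such that for all $E$-valued $X,Y$ there is a subspace $V\le E$ with
\begin{equation}\label{pfr}
d[X;U_V]\le C_0p^3\,d[X;Y],
\end{equation}
where $U_V$ is uniform on $V$.

It is convenient to work with pairs $\bX=(X\,|\,\Theta)$, where $X$ is $E$-valued and $\Theta$ is any random variable on the same probability space. If $(X_i,\Theta_i)$, $i\in[p]$, are independent copies of $(X,\Theta)$, we set
$$h(\bX)=\Ent(X|\Theta),\qquad h^+(\bX)=\Ent(X_1+\cdots+X_p\,|\,\Theta_1,\ldots,\Theta_p),\qquad s(\bX)=p\,h(\bX)-h^+(\bX).$$
Then $0\le s(\bX)\le p\,h(\bX)$, and
\begin{equation}\label{sfibre}
s(\bX)=\Ent(X_1,\ldots,X_p\,|\,X_1+\cdots+X_p,\Theta_1,\ldots,\Theta_p).
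\end{equation}
With $T_j=X_1+\cdots+X_j$, we define the \emph{descendants} of $\bX$ to be the pairs
$$\bY_j=(T_j\,|\,T_{j+1},\ldots,T_p,\Theta_1,\ldots,\Theta_p),\qquad j\in[p].$$

We also need an array $(X_{ij},\Theta_{ij})_{i,j\in[p]}$ of independent copies of $(X,\Theta)$. Let $P=(P_j)_j$ be the column sums and $Q=(Q_i)_i$ the row sums of $(X_{ij})$. Let $S$ be the sum of all entries and $\Xi=(\Theta_{ij})_{i,j}$. We set
$$I(\bX)=\Inf(P:Q\,|\,S,\Xi).$$

\begin{lem}[fibring]\label{fibring}
We have $\sum_jh(\bY_j)=p\,h(\bX)$ and $\sum_js(\bY_j)\ge p\,s(\bX)+I(\bX)$.
\end{lem}

\begin{proof}
The first identity is the chain rule, since $(T_j)_j$ and $(X_j)_j$ determine each other. For the second, note that the columns are independent and that $S$ is a function of $P$ and also of $Q$. Hence
$$p\,h^+(\bX)=\Ent(P|\Xi)=\Ent(S|\Xi)+I(\bX)+\Ent(P|Q,\Xi).$$
Here $\Ent(S|\Xi)=h^+(\bY_p)$. Put $T_{ij}=X_{i1}+\cdots+X_{ij}$ and $\overline T_j=\sum_iT_{ij}=P_1+\cdots+P_j$, so that $Q_i=T_{ip}$. The chain rule, followed by further conditioning, gives
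\begin{align*}
\Ent(P|Q,\Xi)&=\sum_{j<p}\Ent(\overline T_j\,|\,\overline T_{j+1},\ldots,\overline T_p,Q,\Xi)\\
&\ge\sum_{j<p}\Ent\big(\overline T_j\,|\,(T_{il})_{i\in[p],\,l>j},\Xi\big)=\sum_{j<p}h^+(\bY_j).
\end{align*}
So $p\,h^+(\bX)\ge\sum_jh^+(\bY_j)+I(\bX)$. Together with the first identity this is the claim.
\end{proof}

When $I(\bX)$ is small and $s(\bX)$ is not, a subspace appears.

\begin{lem}[endgame]\label{endgame}
Given $\theta\in(0,1)$ there is $c=c(p,\theta)\in(0,1)$ with the following property. Let $\eta>0$ and $h=h(\bX)>0$, and assume $s(\bX)\ge\eta h$ and $I(\bX)\le c\eta h$. Suppose $X$ takes its values in $A_0\subset E$. Then there are a subspace $V$ and $B\subset V\cap p^4A_0$ with $|B|\ge|V|^{1-\theta}$ and $\log|V|\ge\eta h/(8p^2)$.
\end{lem}

\begin{proof}
Set $\kappa=\theta/(4C_0p^3)$ and $c=\kappa/(16p^2)$. Consider
$$Z_1=\sum_{i,j}jX_{ij},\qquad Z_2=\sum_{i,j}iX_{ij},\qquad Z_3=Z_1+Z_2.$$
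As $Z_1$ is a function of $P$ and $Z_2$ is a function of $Q$, we have $\Inf(Z_1:Z_2|S,\Xi)\le I(\bX)$. The law of the array is unchanged when its index set $\FF_p^2$ is permuted. Using linear permutations, we see that $\Inf(Z_1:Z_3|S,\Xi)\le I(\bX)$ as well, and that $Z_1,Z_2,Z_3$ have the same entropy $h'$ given $(S,\Xi)$.

We claim that $h'\ge s(\bX)/(2p^2)$. Let $\Lambda=[p]^2\setminus\{(p,p)\}$ and $S'=\sum_{a\in\Lambda}X_a$. Conditioning on $X_{pp}$ shows that the linear form $\sum_{(i,j)\in\Lambda}jX_{ij}$ has entropy at most $h'$ given $(S',\Xi)$. The same holds after any permutation of its coefficients. Both $1$ and $2$ occur among these coefficients, so for $a\neq b$ in $\Lambda$ the variable $X_a-X_b$ is a difference of two such forms. Hence $\Ent(X_a-X_b|S',\Xi)\le2h'$. Since $|\Lambda|$ is prime to $p$, the sum $S'$ and the differences $X_a-X_b$ with $b$ fixed determine all the $X_a$. Therefore
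$$\Ent\big((X_a)_{a\in\Lambda}\,|\,S',\Xi\big)\le2p^2h'.$$
The left side is at least $s(\bX)$, by \eqref{sfibre} and conditioning on all but $p$ of the $X_a$. This proves the claim.

For each value $\omega$ of $(Z_3,S,\Xi)$, let $Y_\omega$ and $Y'_\omega$ be $Z_1$ and $Z_2$ conditioned on $\omega$. We apply \eqref{bsg} for each value of $(S,\Xi)$ and average, obtaining $\EE_\omega\,d[Y_\omega;Y_\omega']\le3I(\bX)$. Also $\EE_\omega\Ent(Y_\omega)\ge h'-I(\bX)$. Thus
$$\EE_\omega\Big(\Ent(Y_\omega)-\frac1\kappa d[Y_\omega;Y'_\omega]\Big)\ge h'-\frac4\kappa I(\bX)\ge\frac{\eta h}{4p^2}.$$
So there is $\omega$ for which $Y=Y_\omega$ satisfies $\Ent(Y)\ge\eta h/(4p^2)$ and $d[Y;Y'_\omega]\le\kappa\Ent(Y)$. Note that $Y$ takes its values in $p^3A_0$.

By \eqref{pfr} there is a subspace $V$ with $2d[Y;U_V]\le\theta\Ent(Y)/2$. Let $\pi:E\to E/V$ be the projection. Since $\Ent(Y-U_V)=\Ent(\pi Y)+\log|V|$ for $U_V$ independent of $Y$,
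$$\Ent(\pi Y)+\big(\log|V|-\Ent(Y|\pi Y)\big)=2d[Y;U_V]\le\tfrac\theta2\Ent(Y),$$
and both terms on the left are non-negative. It follows that $\log|V|\ge\Ent(Y|\pi Y)\ge\Ent(Y)/2$, and then that $\Ent(Y|\pi Y)\ge(1-\theta)\log|V|$. Hence the support of $Y$ meets some coset of $V$ in a set $B'$ of size at least $|V|^{1-\theta}$. Take $B=B'+(p-1)b$ for any $b\in B'$.
\end{proof}

\subsection{Proof of Proposition \ref{dichotomy}}
Write $L=L(T)$ and put
$$\eta=\frac12\sqrt{\frac{\log\log(T+16)}{\log(T+16)}}\le\frac12.$$
Then $\eta\log(T+16)\ll\log L$ and $\eta^{-1}\log\eta^{-1}\ll\log L$.

Let $X^{(j)}$ be the sum of $p^j$ independent uniform elements of $A$, and let $h_j=\Ent(X^{(j)})$. So $h_0=\log|A|$. Let $j\ge0$ be the first index such that
$$h_j\ge Th_0\qquad\text{or}\qquad h_{j+1}\le(p-\eta)h_j.$$
By minimality, $(p-\eta)^j\le\min\{h_j/h_0,pT\}$. In particular $j\ll_p\log(T+16)$. Since $p/(p-\eta)\le e^\eta$, we get
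\begin{equation}\label{pj}
p^j\le L^{O_p(1)}\min\{h_j/h_0,T\}.
\end{equation}
If $h_j\ge Th_0$, then (a) holds with $k=p^j$.

Otherwise let $\bX_0$ be $X^{(j)}$ with trivial conditioning, so that $s(\bX_0)\ge\eta h(\bX_0)$. Let $\eps=c\eta$, with $c$ from Lemma \ref{endgame}. Suppose $\bX_i$ has been defined, and write $h=h(\bX_i)>0$ and $\rho_i=s(\bX_i)/h$. If $I(\bX_i)>\eps h$, Lemma \ref{fibring} provides a descendant $\bX_{i+1}$ of $\bX_i$ with
$$s(\bX_{i+1})-\rho_i\,h(\bX_{i+1})>\eps h/p.$$
Then $\eps h/p^2<h(\bX_{i+1})\le ph$, and so $\rho_{i+1}>\rho_i+\eps/p^2$. As $\rho_i\le p$, the process stops after $N\le p^3/\eps$ steps.

The pair $\bX_N$ satisfies the hypotheses of Lemma \ref{endgame} with $A_0=p^{j+N}A$. We obtain $V$ and $B\subset V\cap kA$ with $k=p^{j+N+4}$, $|B|\ge|V|^{1-\theta}$ and
$$\log|V|\ge\frac{\eta}{8p^2}\Big(\frac{\eps}{p^2}\Big)^Nh_j.$$
Both $\eta^{-1}$ and $(p^3/\eps)^N$ are at most $L^{O_{p,\theta}(1)}$. So (b) and the bound on $k$ follow from \eqref{pj}.\qed

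\section{Squaring the size of a set}\label{squaring}

From here until the end of Section \ref{pfmain}, $A$ generates the field $F$ with $q=p^n$ elements, and $R_k=R_k(A)$. The next lemma is a standard argument \cite{BKT,GK,GR}; we include the proof to have it in the form we need.

\begin{lem}\label{square}
Let $B\subset F$ with $|B|\ge2$.
\begin{enumerate}[(i)]
\item If $|B|^2>q$, there are $u,v\in B-B$ with $|uB+vB|>q/2$. Here $uB$ and $vB$ are dilates of $B$.
\item If $B\subset R_k$, then $|R_{8k}|>\frac12\min\{|B|^2,q\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=\{u/v:u,v\in B-B,\ v\ne0\}$. If $\xi\notin D$, then $|B+\xi B|=|B|^2$. In particular $|B|^2>q$ implies $D=F$.

Suppose first that $D=F$. The equation $b_1+\xi b_2=b_3+\xi b_4$ has fewer than $q|B|^2+|B|^4$ solutions with $b_i\in B$ and $\xi\in F$. By averaging and Cauchy--Schwarz, some $\xi=u/v$ satisfies
$$|vB+uB|=|B+\xi B|>\frac{|B|^4}{|B|^2+|B|^4/q}\ge\frac12\min\{|B|^2,q\}.$$
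This proves (i), and (ii) in this case.

Suppose now that $D\ne F$. The maps $x\mapsto x+1$ and $x\mapsto ax$, for $a\in A\setminus\{0\}$, generate a group that contains the translation by any product of elements of $A$. Hence it contains all translations and cannot preserve $D$. So there is $x\in D$ such that $\xi=x+1$, or $\xi=ax$ for some $a\in A$, lies outside $D$. We can write $\xi=u/v$ with $u\in R_{4k}$ and $v\in R_{2k}$. Then $vB+uB\subset R_{8k}$ has $|B|^2$ elements.
\end{proof}

\begin{cor}[cubic bound]\label{cubic}
For real $M\ge1$ and $k'\ge4000M^3k$, we have $|R_{k'}|\ge\min\{|R_k|^M,q\}$.
\end{cor}

\begin{proof}
Let $r_i=|R_{8^ik}|$, and let $j$ be least with $2^{j-1}\ge3M$. Then $2\cdot8^j\le4000M^3$. If $r_i^2\ge q$ for some $i<j$, then $r_j>q/2$ and so $R_{8^jk}+R_{8^jk}=F$. Otherwise $r_{i+1}/2>(r_i/2)^2$ for all $i<j$. In that case $r_1\ge3$, so $r_1/2\ge r_1^{1/3}\ge r_0^{1/3}$, and $r_j\ge r_0^{2^{j-1}/3}\ge r_0^M$.
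\end{proof}

\section{Poles of a linear system}\label{poles}

Let $\Omega$ be an algebraic closure of $\FF_p$ and let $\cX$ be the set of the $n$ embeddings $F\to\Omega$. We identify $F\otimes\Omega$ with the algebra $\Omega^\cX$ of functions on $\cX$. Fix an $\FF_p$-subspace $V_0\le F$ of dimension $m\ge10$ and two elements $t_0,t_1\in F$, and put
$$V=V_0\otimes\Omega,\qquad U=V+t_0V+t_1V,\qquad\ell=\dim U\le3m,\qquad d=[\FF_p(t_0,t_1):\FF_p].$$
The map $(t_0,t_1):\cX\to\Omega^2$ has exactly $d$ non-empty fibres, each of size $n/d$. We call them simply \emph{fibres}. For $Z\subset\cX$, let $U_Z$ and $V_Z$ be the subspaces of functions in $U$ and $V$ that vanish on $Z$. Let $U^\circ$ be the set of nowhere vanishing functions in $U$.

\begin{lem}\label{zeros}
A subspace of $V$ of codimension at most $m/2$ has at most $n/2$ common zeros.
\end{lem}

\begin{proof}
Choose $\cX_0\subset\cX$ of size $m$ such that restriction $V\to\Omega^{\cX_0}$ is an isomorphism. This means that $\det(x(v_i))_{x\in\cX_0,\,i\in[m]}\neq0$ for a basis $(v_i)$ of $V_0$. The Frobenius automorphism of $\Omega$ permutes $\cX$ cyclically and preserves this condition. So if $N$ is the set of common zeros of the subspace, we may replace $\cX_0$ by a translate with $|\cX_0\cap N|\ge m|N|/n$. The codimension of the subspace is at least $|\cX_0\cap N|$, whence $|N|\le n/2$.
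\end{proof}

The next proposition is the main point. It is important that the exceptional set has large codimension, and is not just a proper subvariety, because we will only have access to an exponentially small fraction of the points of $U$.

\begin{prop}[each fraction adds dimension]\label{newdim}
Let $W\le\Omega^\cX$ be a subspace with $\dim W\le d/2-m$. Then
$$\cB(W):=\{f\in U^\circ:\dim(W+f^{-1}U)<\dim W+m/10\}$$
is closed in $U^\circ$ and has dimension at most $\ell-m/10$.
\end{prop}

\subsection{One step of the degeneration}
By a \emph{cone} we mean an irreducible closed subset of $U$ that is stable under scalars. For a cone $Y$, let $Z(Y)\subset\cX$ be the set of common zeros of its elements. Let $Y^\circ$ be the dense open set of those $f\in Y$ that have no other zeros. For $f\in Y^\circ$ put
$$\cL_Y(f)=\{u/f:u\in U_{Z(Y)}\},$$
where $u/f$ is taken to be $0$ on $Z(Y)$. For a subspace $W$ we define
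$$\Delta(Y,W)=\max_{f\in Y^\circ}\dim(W+\cL_Y(f)),\qquad\ex(Y)=\dim U_{Z(Y)}-\dim Y.$$
The \emph{excess} $\ex(Y)$ is non-negative, because $Y\subset U_{Z(Y)}$.

\begin{lem}\label{step}
Let $Y$ be a cone, $Z=Z(Y)$, and let $x\in\cX$ be a point at which some element of $V_Z$ is non-zero. Let $Y'$ be an irreducible component of $\{f\in Y:f(x)=0\}$ and $Z'=Z(Y')$. Then $Y'$ is a cone of dimension $\dim Y-1$, and for every subspace $W\le\Omega^\cX$:
\begin{enumerate}[(i)]
\item $\ex(Y')\le\ex(Y)$ and $\Delta(Y,W)\ge\Delta(Y',W)$;
\item if $\ex(Y')=\ex(Y)$, then $Z'\setminus Z$ is a non-empty subset of the fibre of $x$, and
$$\Delta(Y,W)\ge\Delta(Y',W+\Omega\,1_{Z'\setminus Z}).$$
\end{enumerate}
\end{lem}

\begin{proof}
Since $x\notin Z$, the linear form $f\mapsto f(x)$ is not identically zero on $Y$, while it vanishes at $0\in Y$. So $\dim Y'=\dim Y-1$, and $Y'$ is a cone because $\Omega^\times$ is connected. We have $Z'\supset Z\cup\{x\}$, so $U_{Z'}$ is a proper subspace of $U_Z$. This gives $\ex(Y')\le\ex(Y)$.

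Let $O$ be the open set of $f\in Y$ with no zero outside $Z'$. It is irreducible, and it contains both $Y^\circ$ and $Y'^\circ$. For $u\in U_{Z'}$, the function equal to $0$ on $Z'$ and to $u/f$ elsewhere depends regularly on $f\in O$. These functions lie in $\cL_Y(f)$ when $f\in Y^\circ$, and they span $\cL_{Y'}(f)$ when $f\in Y'^\circ$. The rank of a regularly varying family of vectors is maximal on a dense open subset of $O$, which meets $Y^\circ$. Applying this to these functions together with a basis of $W$ proves (i).

Now assume $\ex(Y')=\ex(Y)$. Then $U_{Z'}$ has codimension one in $U_Z$, so it is the kernel of evaluation at $x$. Hence for each $y\in Z'\setminus Z$ there is $c_y\in\Omega$ with
\begin{equation}\label{parallel}
u(y)=c_yu(x)\qquad\text{for all }u\in U_Z.
\end{equation}
Here $c_y\ne0$, because $Y\subset U_Z$ and $y\notin Z$. Choose $v\in V_Z$ with $v(x)=1$. Applying \eqref{parallel} to $v$, $t_0v$ and $t_1v$ gives $t_0(y)=t_0(x)$ and $t_1(y)=t_1(x)$. So $y$ lies in the fibre of $x$.

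For $f\in Y^\circ$ consider $g(f)=f(x)\,v/f\in\cL_Y(f)$. By \eqref{parallel}, its value at $y$ is
$$g(f)(y)=\begin{cases}0&y\in Z,\\ 1&y\in Z'\setminus Z,\\ f(x)v(y)/f(y)&y\notin Z'.\end{cases}$$
This formula is regular on all of $O$, and for $f\in Y'^\circ$ it gives $1_{Z'\setminus Z}$. Adding $g(f)$ to the family used in (i) proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{newdim}}
The set $\cB(W)$ is defined in $U^\circ$ by a rank condition, so it is closed there, and it is stable under $\Omega^\times$. Suppose its closure in $U$ has an irreducible component $Y_0$ of codimension less than $m/10$. Then $Y_0$ is a cone with $Z(Y_0)=\emptyset$, and
\begin{equation}\label{start}
\ex(Y_0)<m/10,\qquad\Delta(Y_0,W)<\dim W+m/10.
\end{equation}
Let $W_0=W$ and $J=\lfloor m/3\rfloor\ge m/5$. For $j\le J$ we construct cones $Y_j$ of dimension $\dim Y_0-j$ and subspaces $W_j$ of dimension at most $\dim W+j$, such that $\Delta(Y_j,W_j)$ is non-increasing in $j$.

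Let $j<J$ and $Z=Z(Y_j)$. Then
$$\codim_VV_Z\le\codim_UU_Z\le\codim_UY_j\le m/10+m/3\le m/2.$$
By Lemma \ref{zeros}, at least $n/2$ points of $\cX$ are not common zeros of $V_Z$. Among them we can choose at least $d/2$ points $x$ in pairwise distinct fibres. For each of these, choose a component $Y^x$ as in Lemma \ref{step}. There are two options.

\smallskip
\noindent\textbf{Option 1:} $\ex(Y^x)<\ex(Y_j)$ for some $x$. We set $Y_{j+1}=Y^x$ and $W_{j+1}=W_j$.

\smallskip
\noindent\textbf{Option 2:} $\ex(Y^x)=\ex(Y_j)$ for every $x$. The functions $1_{Z(Y^x)\setminus Z}$ are then non-zero and supported in distinct fibres, so they are linearly independent. There are at least $d/2>\dim W_j$ of them, so one lies outside $W_j$. For this $x$ we set $Y_{j+1}=Y^x$ and $W_{j+1}=W_j+\Omega\,1_{Z(Y^x)\setminus Z}$.

\smallskip
In both cases $\Delta(Y_{j+1},W_{j+1})\le\Delta(Y_j,W_j)$ by Lemma \ref{step}. The excess is non-negative and never increases, so Option 1 occurs fewer than $m/10$ times. Hence
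$$\Delta(Y_0,W)\ge\Delta(Y_J,W_J)\ge\dim W_J\ge\dim W+J-m/10\ge\dim W+m/10.$$
This contradicts \eqref{start}.\qed

\begin{cor}\label{solutions}
If $K\ge1$ and $8Km\le d$, then the variety
$$\Sigma=\Big\{(u,f)\in U^K\times(U^\circ)^K:\ \sum_{i=1}^Ku_i/f_i=0\Big\}$$
has dimension at most $2K\ell-Km/10$.
\end{cor}

\begin{proof}
For $f\in(U^\circ)^K$ let $W_i(f)=\sum_{j\le i}f_j^{-1}U$. Its dimension is at most $3Km\le d/2-m$. Let $J(f)$ be the set of $i\in[K]$ with $f_i\in\cB(W_{i-1}(f))$.

Fix $J\subset[K]$. The set of $f$ with $J(f)=J$ is constructible. Choosing $f_1,\ldots,f_K$ in turn and using Proposition \ref{newdim}, we see that it has dimension at most $K\ell-|J|m/10$. For such $f$, the linear map $u\mapsto\sum_iu_i/f_i$ has rank $\dim W_K(f)\ge(K-|J|)m/10$. So its kernel has dimension at most $K\ell-(K-|J|)m/10$. Adding the two bounds gives the result.
\end{proof}

\section{From dimension to counting}\label{counting}

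From now until the end of Section \ref{pfmain}, $\theta=1/280$.

\begin{prop}[growth from a subspace]\label{fromsub}
There is $C=C(p)$ with the following property. Let $V_0\le F$ be an $\FF_p$-subspace of dimension $m$, and let $B\subset V_0\cap R_c$ with $|B|\ge|V_0|^{1-\theta}$. Let $K\ge1$ be an integer with
$$280\log_2(2K)\le m\le\frac{n}{8K}.$$
Then $|R_k|\ge|V_0|^{K/40}$ for some $k\le cK\,L(K)^C$.
\end{prop}

\subsection{Escape from subfields}
We first choose $t_0$ and $t_1$. Let $s=\lceil\log_2(16K)\rceil$, so that $s\le m/2$.

\begin{lem}\label{gens}
There are $t_0,t_1$ of cost at most $c':=3ps^2c$ with $[\FF_p(t_0,t_1):\FF_p]\ge8Km$.
\end{lem}

\begin{proof}
Fewer than $2p^{m/2}\le|B|$ elements of $F$ have degree less than $m/2$ over $\FF_p$. So we can choose $t_0\in B$ of degree at least $m/2$. Call a subfield of $F$ \emph{small} if it contains $t_0$ and has degree less than $8Km$. Its degree is a multiple of that of $t_0$, so there are fewer than $16K$ small subfields. All of them are proper.

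Adjoin elements $a_1,\ldots,a_r\in A$ to $\FF_p(t_0)$, each outside the field obtained so far, until that field is no longer small. Each step at least doubles the degree, so $r\le s$. Let
$$t_1=g_1(t_0)a_1+\cdots+g_r(t_0)a_r,$$
where the $g_i$ are independent uniformly random polynomials over $\FF_p$ of degree less than $s$.

A small subfield $F'$ omits some $a_i$. Once the other polynomials are fixed, at most one choice of $g_i$ gives $t_1\in F'$. Indeed, two choices would give $(g_i-g_i')(t_0)a_i\in F'$, and $(g_i-g_i')(t_0)$ is a non-zero element of $F'$ because $s\le m/2$. So $t_1\in F'$ with probability at most $p^{-s}\le1/(16K)$, and some choice of $t_1$ lies in no small subfield. By Horner's rule $g_i(t_0)$ has cost at most $s(c+p)$, which gives the bound on the cost of $t_1$.
\end{proof}

We use the notation of Section \ref{poles} for these $V_0,t_0,t_1$. Let $U_0=V_0+t_0V_0+t_1V_0\le F$, so that $U=U_0\otimes\Omega$, and let
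$$B_0=B+t_0B+t_1B\subset U_0\cap R_{5c'}.$$
The set $B_0$ is the image of $B^3$ under a surjective linear map $V_0^3\to U_0$. Hence $|B_0|\ge p^{\ell-3\theta m}$.

\subsection{Counting over an extension}
Let $e=\lceil120\log_2(2K)\rceil$ and $Q=p^e\ge K^{120}$. Let $\kk\subset\Omega$ be the field with $Q$ elements and let $\omega_1=1,\omega_2,\ldots,\omega_e$ be a basis of $\kk$ over $\FF_p$. It is also a basis of the $F$-algebra $\cR=F\otimes\kk\subset\Omega^\cX$. An element of $\cR$ is a unit if and only if it vanishes nowhere on $\cX$. Put
$$B_1=\Big\{\sum_{j=1}^eb_j\otimes\omega_j:b_j\in B_0\Big\}\subset U_0\otimes\kk,$$
so that $|B_1|\ge Q^{\ell-3\theta m}$.

\begin{lem}\label{many}
There are units $f_1,\ldots,f_K\in B_1$ such that $\sum_iu_i/f_i$ takes at least $Q^{Km/40}$ values as $(u_i)$ ranges over $B_1^K$.
\end{lem}

\begin{proof}
We use two standard consequences of B\'ezout's inequality \cite[Proposition 2.3]{HS}. First, if a subvariety of $\Omega^N$ is defined by any number of equations of degree at most $K$, then the degrees of its irreducible components sum to at most $K^N$. Second, an irreducible subvariety of degree $D$ and dimension $r$ contains at most $DQ^r$ points of $\kk^N$.

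Take coordinates on $U$ from an $\FF_p$-basis of $U_0$, so that the $\kk$-points of $U$ form $U_0\otimes\kk$. The variety $\Sigma$ is an open subset of the variety defined by the equations
$$\sum_iu_i(x)\prod_{j\ne i}f_j(x)=0,\qquad x\in\cX,$$
which have degree $K$. By Corollary \ref{solutions}, the components that meet $\Sigma$ have dimension at most $2K\ell-Km/10$. Since $K^{2K\ell}\le K^{6Km}\le Q^{Km/20}$, we get
\begin{equation}\label{count}
|\Sigma(\kk)|\le Q^{2K\ell-Km/20}.
\end{equation}

The algebra $\cR$ has at most $e$ maximal ideals, and $F$ injects into each residue field. So for fixed $b_2,\ldots,b_e$, at most $e$ values of $b_1$ make $\sum_jb_j\otimes\omega_j$ a non-unit. As $|B_0|\ge2^{m/2}\ge2e$, at least half of the elements of $B_1$ are units. As $\theta m\ge1$, there are at least $Q^{\ell-4\theta m}$ of them.

By \eqref{count}, there is therefore a $K$-tuple $f$ of units in $B_1$ such that the linear map $u\mapsto\sum_iu_i/f_i$ on $(U_0\otimes\kk)^K$ has a kernel of size at most $Q^{K\ell-Km/20+4\theta Km}$. The image of $B_1^K$ under this map has at least $Q^{Km/20-7\theta Km}=Q^{Km/40}$ elements.
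\end{proof}

\subsection{Proof of Proposition \ref{fromsub}}
It remains to remove the denominators and the extension of scalars. Let $\sigma$ be the $F$-algebra automorphism of $\cR$ induced by the Frobenius of $\kk$. Its fixed ring is $F$. For the units $f_i$ of Lemma \ref{many}, set
$$f_i^*=\sigma(f_i)\cdots\sigma^{e-1}(f_i),\qquad N_i=f_if_i^*\in F^\times.$$
Then
$$N_1\cdots N_K\sum_i\frac{u_i}{f_i}=\sum_iu_if_i^*\prod_{j\ne i}N_j$$
takes at least $Q^{Km/40}$ values on $B_1^K$. So one of its $e$ coordinates takes at least $p^{Km/40}=|V_0|^{K/40}$ values in $F$. This coordinate has the form
\begin{equation}\label{coord}
\sum_{i=1}^Kw_i\prod_{j\ne i}N_j,
\end{equation}
where $w_i\in F$ is the corresponding coordinate of $u_if_i^*$.

To bound its cost, write $\|z\|$ for the largest cost of a coordinate of $z\in\cR$. The matrix of $\sigma$ and the structure constants of $\cR$ lie in $\FF_p$, and multiplication by an element of $\FF_p$ is repeated addition. Hence
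$$\|\sigma^j(z)\|\le pe\|z\|,\qquad\|zz'\|\le pe^2(\|z\|+\|z'\|).$$
Each of $u_if_i^*$ and $N_i$ is a product of $e$ conjugates of elements of $B_1$. Multiplying along a balanced binary tree shows that $w_i$ and $N_i$ have cost at most
$$(2pe^2)^{\lceil\log_2e\rceil}\cdot pe\cdot5c'\le c\,L(K)^{O_p(1)},$$
because $e,s\ll\log(2K)$.

Finally, \eqref{coord} is computed by a formula with at most $K(1+\lceil\log_2K\rceil)$ inputs taken from the $w_i$ and $N_i$. Indeed, let $\Phi_I$ be the analogous sum for a subset $I\subset[K]$, and split $I$ into two nearly equal parts $I'$ and $I''$. Then
$$\Phi_I=\Phi_{I'}\prod_{j\in I''}N_j+\Phi_{I''}\prod_{j\in I'}N_j,$$
so each level of the recursion adds at most $K$ inputs. Thus \eqref{coord} has cost at most $cK\,L(K)^{O_p(1)}$.\qed

\section{Proof of the growth theorem}\label{pfmain}

We now prove Theorem \ref{main}. Write $L=L(T)$ and $N=\min\{|A|^T,q\}$. By Corollary \ref{cubic} it is enough to find $k\le TL^{O_p(1)}$ with
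\begin{equation}\label{goal}
|R_k|\ge N^{1/640}.
\end{equation}

Let $C_1$ be the constant of Proposition \ref{dichotomy} for $\theta=1/280$. We first enlarge $A$, to make sure that the subspace we find is not too small. Choose $C_2=C_2(p)\ge C_1$ so that $M=L^{C_2}$ satisfies
\begin{equation}\label{Mbig}
ML^{-C_1}\log2\ge280\log_2(2T)\log p\qquad\text{for all }T\ge1.
\end{equation}
Let $k_0=\lceil4000M^3\rceil\le L^{O_p(1)}$ and $A'=R_{k_0}$. If $A'=F$ we are done. Otherwise $|A'|\ge|A|^M$ by Corollary \ref{cubic}.

Apply Proposition \ref{dichotomy} to $A'$ and $T$, and let $k_1\le TL^{C_1}$ be the integer it provides. Put $c=k_0k_1\le TL^{O_p(1)}$, so that $k_1A'\subset R_c$. In case (a), \eqref{goal} holds with $k=c$.

In case (b) we have a subspace $V_0$, of dimension $m$ say, and $B\subset V_0\cap R_c$ with $|B|\ge|V_0|^{1-\theta}$. Moreover
$$\tau:=\frac{\log|V_0|}{\log|A|}\ge k_1ML^{-C_1}.$$
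In particular $c\le k_0\tau$ and $\tau\ge 1$, and \eqref{Mbig} gives $m\ge280\log_2(2T)$.

If $\tau>T$ or $8m>n$, then $|B|\ge|V_0|^{1/2}\ge N^{1/16}$, and again \eqref{goal} holds with $k=c$. Otherwise let
$$K=\Big\lfloor\min\Big\{\frac T\tau,\frac n{8m}\Big\}\Big\rfloor.$$
Then $1\le K\le T$, so the hypotheses of Proposition \ref{fromsub} hold. It gives an integer
$$k\le cKL^{O_p(1)}\le k_0TL^{O_p(1)}\le TL^{O_p(1)}$$
such that
$$|R_k|\ge|V_0|^{K/40}\ge\min\{|A|^T,q^{1/8}\}^{1/80}\ge N^{1/640}.$$
This proves \eqref{goal} and Theorem \ref{main}. Corollary \ref{diam} follows from the case $T=\lambda$ and \eqref{trivial}.\qed

\section{Invariant sets and Waring's problem}\label{pforbits}

When a group acts irreducibly, the translates of a subspace take the place of the spaces $f^{-1}U$.

\begin{lem}\label{average}
Let $G\le\GL_n(\FF_p)$ be irreducible and let $V,W\le\FF_p^n$ be subspaces. Then
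$$\EE_{g\in G}\dim(gV\cap W)\le\frac{\dim V\cdot\dim W}{n}.$$
\end{lem}

\begin{proof}
Let $\phi(W)$ be the left side minus the right side. The function $\phi$ is $G$-invariant, and
$$\phi(W+W')+\phi(W\cap W')\ge\phi(W)+\phi(W').$$
So the sum of two maximizers of $\phi$ is a maximizer, and there is a largest one. It is $G$-invariant, hence equal to $0$ or $\FF_p^n$. In both cases $\phi$ vanishes there.
\end{proof}

\subsection{Proof of Theorem \ref{orbits}}
Write $L=L(T)$ and apply Proposition \ref{dichotomy} with $\theta=1/36$. We may assume that (b) holds, with $B\subset V\cap k_1A$. Let $m=\dim V$ and $\tau=\log|V|/\log|A|$, so that $k_1\le\min\{\tau,T\}L^{O_p(1)}$.

Set $W_0=0$. As long as $\dim W_{i-1}\le3n/4$, Lemma \ref{average} gives $g_i\in G$ such that $W_i=W_{i-1}+g_iV$ has dimension at least $\dim W_{i-1}+m/4$. Stop at the first $K$ with $\dim W_K>3n/4$ or $K\ge8T/\tau$. Then $\dim W_K\ge Km/4$ and $|W_K|\ge\min\{p^{3n/4},|A|^{2T}\}$.

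The set $g_1B+\cdots+g_KB$ is the image of $B^K$ under a surjective linear map $V^K\to W_K$. Its size is therefore at least
$$p^{-\theta Km}|W_K|\ge|W_K|^{8/9}\ge\min\{p^{2n/3},|A|^T\}.$$
Since $A$ is $G$-invariant, this set is contained in $Kk_1A$. Finally $Kk_1\le(8T/\tau+1)k_1\le TL^{O_p(1)}$.\qed

\subsection{Proof of Corollary \ref{waring}}
Since $\Gamma$ generates $F$, it acts irreducibly on the $\FF_p$-vector space $F$. Theorem \ref{orbits} with $A=\Gamma$ and $T=\lambda$ gives $k\le\lambda L(\lambda)^{O_p(1)}$ such that $B=k\Gamma$ has at least $q^{2/3}$ elements. By Lemma \ref{square}(i) there are $u,v\in B-B\subset pk\Gamma$ with $|uB+vB|>q/2$. Expanding the products shows that the dilates $uB$ and $vB$ lie in $pk^2\Gamma$. So $2pk^2\Gamma$ contains more than half of $F$, and $4pk^2\Gamma=F$.\qed

\begin{thebibliography}{99}

\bibitem{AK} F. Ardila and C. Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006).

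\bibitem{BIW} B. Barak, R. Impagliazzo and A. Wigderson, \emph{Extracting randomness using few independent sources}, SIAM J. Comput. \textbf{36} (2006).

\bibitem{BB} O. Becker and E. Breuillard, \emph{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004).

\bibitem{Ch} M.-C. Chang, \emph{Some consequences of the polynomial Freiman--Ruzsa conjecture}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009).

\bibitem{CC} T. Cochrane and J. Cipra, \emph{Sum-product estimates applied to Waring's problem over finite fields}, Integers \textbf{12} (2012).

\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Anal. (2022).

\bibitem{Dr} J. Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra \textbf{212} (2008).

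\bibitem{Gl} A. Glibichuk, \emph{Sums of powers of subsets of an arbitrary finite field}, Izv. Math. \textbf{75} (2011).

\bibitem{GK} A. Glibichuk and S. Konyagin, \emph{Additive properties of product sets in fields of prime order}, in Additive Combinatorics, CRM Proc. Lecture Notes \textbf{43}, Amer. Math. Soc., 2007.

\bibitem{GR} A. Glibichuk and M. Rudnev, \emph{On additive properties of product sets in an arbitrary finite field}, J. Anal. Math. \textbf{108} (2009).

\bibitem{GGMT1} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025).

\bibitem{GGMT2} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{HS} J. Heintz and C.-P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing, 1980.

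\bibitem{He} H. Helfgott, \emph{Growth and generation in $\SL_2(\mathbb{Z}/p\mathbb{Z})$}, Ann. of Math. \textbf{167} (2008).

\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{LRN} L. Li and O. Roche-Newton, \emph{An improved sum-product estimate for general finite fields}, SIAM J. Discrete Math. \textbf{25} (2011).

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\end{thebibliography}

\end{document}
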